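\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathsf M}
\newcommand{\X}{\mathsf X}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Rpi}{\mathsf R\pi_\star}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PHom}{ParHom}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremstar}{Theorem 1$^*$}

\begin{document}

\title[A direct proof of the Segre-Verlinde correspondence]
{A direct proof of the Segre-Verlinde correspondence for bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Marian's identity between the Verlinde and Segre numbers of the moduli space of semistable bundles on a curve, in every rank and degree, without calculating either number. On moduli spaces of parabolic bundles the two sides jump by the same residue across each wall, and a Hecke symmetry then forces them to agree.
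\end{abstract}
\maketitle

\section{The Segre and Verlinde numbers}

Fix a smooth complex projective curve $C$ of genus $g\geq 2$ and a point $p\in C$. We write $\M=\M(r,d)$ for the moduli space of semistable bundles of rank $r$ and degree $d$ on $C$. Its dimension is $r^2(g-1)+1$. Put
$$h=\gcd(r,d),\qquad r_0=r/h,\qquad d_0=d/h,$$
and choose a bundle $F_0$ on $C$ of rank $r_0$ and degree $r_0(g-1)-d_0$. The theta line bundle $\Theta_r\to\M$ of \cite{DN} pulls back to
$$\det \Rpi(\V\otimes\rho^\star F_0)^{-1}$$
on the base of a family $\V\to T\times C$ of semistable bundles, where $\pi$ and $\rho$ are the projections to $T$ and $C$. In rank one this gives $\Theta_1\to \operatorname{Jac}^d(C)$. The Verlinde numbers are the Euler characteristics of the line bundles
$$\mathcal L_\ell=\Theta_r^{\ell}\otimes{\det}^\star\Theta_1,\qquad \ell\geq 1.$$
The Segre class of a $K$-class $\xi$ is $s(\xi)=c(-\xi)$. We give a new proof of the following two theorems of Marian \cite{M2}.

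\begin{theorem}\label{coprime}
Suppose $h=1$, and let $\V\to\M\times C$ be a universal bundle. If $\alpha\in K(C)$ has rank $(\ell+1)r$ and degree $-(\ell+1)d+\ell r(g-1)$, and $\alpha_\M=\Rpi(\V\otimes\rho^\star\alpha)$, then
$$\chi(\M,\mathcal L_\ell)=\int_\M s(\alpha_\M).$$
\end{theorem}

\begin{theoremstar}
Let $(r,d)$ be arbitrary, and let $\alpha\in K(C)$ satisfy
$$\rk\alpha=(\ell+h)r_0,\qquad c_1(\alpha)=\big(-(\ell+h)d_0+\ell r_0(g-1)\big)[p].$$
There is a class $s(\alpha_\M)\in A_0(\M)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\V\to T\times C$ is a family of stable bundles whose classifying map $f_T:T\to\M$ is flat, then
$f_T^\star s(\alpha_\M)=s_{r^2(g-1)+1}\big(\Rpi(\V\otimes\rho^\star\alpha)\big)$.
\item[(ii)] $\chi(\M,\mathcal L_\ell)=\int_\M s(\alpha_\M)$.
\end{enumerate}
\end{theoremstar}

The integral in Theorem \ref{coprime} depends only on the rank and degree of $\alpha$, so that theorem is the case $h=1$, $T=\M$ of Theorem 1$^*$.

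The proof in \cite{M2} passes through a Quot scheme and rests on two substantial results. One is Witten's expression for the Verlinde number as a Quot scheme intersection \cite{W}, \cite{MO}, which is established by matching the Verlinde formula with the Vafa-Intriligator formula. The other is the comparison of the Quot scheme with a moduli space of stable pairs \cite{M1}.

None of this is used here. We extend the identity to parabolic bundles (Theorem \ref{parabolic}) and prove the extension by induction on the rank. The main observation is that the wall-crossing terms of the two sides are given by {\it one and the same Laurent polynomial}, evaluated at $1+x_i$ for the Segre number and at $e^{x_i}$ for the Verlinde number. Here the $x_i$ are the Chern roots of $\V_p$. The difference of the two sides is therefore independent of the parabolic weights, and it then vanishes by symmetry. The pairing of wall-crossing with Hecke symmetry is borrowed from Szenes and Trapeznikova \cite{ST}.

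The argument needs the basic theory of parabolic moduli spaces and the Riemann-Roch theorem. For $h>1$ it also needs a general fact on rational singularities. Section \ref{hecke} treats the symmetry and Section \ref{walls} the wall-crossing. Theorem 1$^*$ is deduced in Section \ref{descent}, with an explicit class $s(\alpha_\M)$. The last two sections contain examples and the relation to earlier work, and are not part of the proof.

\section{Parabolic bundles and the Hecke symmetry}\label{hecke}

Fix a second point $q\neq p$. A {\it parabolic bundle} will be a bundle $E$ of rank $r$ with full flags
$$E_y=F_{y,1}\supset\dots\supset F_{y,r}\supset F_{y,r+1}=0,\qquad y\in\{p,q\}.$$
The {\it type} of a subbundle $E'\subset E$ is the set $I$ of pairs $(y,i)$ with $E'_y\cap F_{y,i}\neq E'_y\cap F_{y,i+1}$. It has $\rk E'$ elements over each of the two points. A {\it weight} of degree $d$ is a vector $\lambda\in\mathbb R^{2r}$ with
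$$\lambda_{y,1}>\dots>\lambda_{y,r}>\lambda_{y,1}-1,\qquad \sum_{y,i}\lambda_{y,i}=d.$$
A parabolic bundle of degree $d$ is {\it $\lambda$-stable} if each nonzero proper subbundle $E'$, of type $I$, satisfies
$$\deg E'<\lambda_I:=\sum_{(y,i)\in I}\lambda_{y,i}.$$
(The weights in the sense of \cite{MS} are the numbers $\lambda_{y,1}-\lambda_{y,i}$.) The {\it walls} are the hyperplanes $\lambda_I=d'$, where $d'\in\mathbb Z$ and $I$ has $r'$ elements over each point, $0<r'<r$. A weight on no wall is {\it generic}.

For generic $\lambda$, the $\lambda$-stable bundles have a fine moduli space $\X=\X_\lambda$. It is a smooth irreducible projective variety of dimension
$$D=r^2(g-1)+1+r(r-1)=gr^2-r+1,$$
with tangent bundle $\mathsf R^1\pi_\star\PHom(\V,\V)$; see \cite{MS} and \cite[Proposition 3.2]{BY}. Here $\V$ is a universal bundle and $\PHom$ is the sheaf of homomorphisms respecting the filtrations. There is a similar moduli space for a flag at $q$ alone. We set
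$$L_{y,i}=\gr_{y,i}\V=F_{y,i}/F_{y,i+1},\qquad x_i=c_1(L_{p,i}).$$
Characteristic classes are taken in rational cohomology unless Chow groups are mentioned. In particular $\ch\V_p=\ch\V_q$.

For integers $n\geq1$ and $m_{y,i}$, consider
\begin{equation}\label{W}
W=\sum_{y,i}m_{y,i}\,L_{y,i}-n\,\Rpi\V\ \in K(\X).
\end{equation}
We compare the total Chern class $c(W)$ with the class
$$v(W)=e^{c_1(W)}\prod_{i}e^{(1-g)x_i}\prod_{i<j}\left(\frac{x_i-x_j}{e^{x_i}-e^{x_j}}\right)^{2g},$$
which Section \ref{descent} identifies as a Riemann-Roch integrand.

\begin{theorem}\label{parabolic}
For every generic weight, and every class \eqref{W} of rank $D-1$,
$$\int_\X c(W)=\int_\X v(W).$$
\end{theorem}

To see the role of the rank, twist $\V$ by a line bundle from the base with first Chern class $t$. If $W$ has rank $w$, the two classes become
\begin{equation}\label{twist}
\sum_k c_k(W)\,(1+t)^{w-k}\qquad\text{and}\qquad e^{(w-D+1)t}\,v(W).
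\end{equation}
When $w=D-1$, both $c_D(W)$ and $v(W)$ are unchanged.

The first step toward Theorem \ref{parabolic} is a reduction.

\begin{lemma}\label{symmetry}
Let $r\geq2$. Suppose that for every degree $d$ and every class \eqref{W} of rank $D-1$, the difference $\delta=\int_\X\big(c(W)-v(W)\big)$ is independent of the generic weight. Then $\delta=0$.
\end{lemma}

\begin{proof}
Fix $n$ and the $m_{q,i}$, and write $m_i=m_{p,i}$. The rank condition places $m=(m_1,\dots,m_r)$ on an affine hyperplane $\sum m_i=nd+\text{const}$. The integrands depend on $m$ only through the factors $\prod(1+x_i)^{m_i}$ and $\prod e^{m_ix_i}$. Hence $\delta$ is a polynomial function $\delta_d(m)$ on this hyperplane.

Choose the $\lambda_{q,i}$ with sum $d$ and with no proper partial sum an integer. Choose the $\lambda_{p,i}$ very small, with sum zero. Stability then does not involve the flag at $p$, so $\X$ is the flag bundle of $\V_p$ over the moduli space with a flag at $q$ alone. Push-forward along a flag bundle is antisymmetric in the $x_i$. Apart from the two factors above, the integrands are pulled back from the base. Thus $\delta_d$ is antisymmetric in $m_1,\dots,m_r$, for every $d$.

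Next, regard the flag at $p$ as a chain of sheaves $E=E_1\supset\dots\supset E_r\supset E_1(-p)$. The Hecke modification replaces it by
$$E_2\supset\dots\supset E_r\supset E_1(-p)\supset E_2(-p).$$
Subbundles correspond under $E'\mapsto E'\cap E_2$. The type is shifted cyclically at $p$, and the degree drops by one exactly when the type of $E'$ contains $(p,1)$. We obtain an isomorphism from $\X_\lambda$ to the moduli space in degree $d-1$ with weights $(\lambda_{p,2},\dots,\lambda_{p,r},\lambda_{p,1}-1)$ at $p$ and the same weights at $q$. It permutes the $L_{p,i}$ cyclically and replaces $\Rpi\V$ by $\Rpi\V-L_{p,1}$. Therefore
$$\delta_d(m_1,\dots,m_r)=\delta_{d-1}(m_2,\dots,m_r,m_1-n).$$

Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\mathbb Z^r$. The two symmetries give
$$\delta_d(m)=(-1)^{r-1}\,\delta_{d-1}(m-n\epsilon_i)\qquad\text{for every } i.$$
The polynomial $\delta_{d-1}$ is thus invariant under all translations $n(\epsilon_i-\epsilon_j)$, so it is constant. Being antisymmetric, it is zero.
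\end{proof}

We record two formulas for later use. For filtered families $\mathcal A,\mathcal B$, the definition of $\PHom$ gives
\begin{equation}\label{parhom}
\Rpi\PHom(\mathcal A,\mathcal B)=\Rpi(\mathcal A^\vee\otimes\mathcal B)-\sum_y\sum_{i<j}(\gr_{y,j}\mathcal A)^\vee\otimes\gr_{y,i}\mathcal B.
\end{equation}
For any family of bundles $\mathcal H$, Serre duality gives $(\Rpi\mathcal H^\vee)^\vee=-\Rpi(\mathcal H\otimes\rho^\star K_C)$ in $K$-theory, so
\begin{equation}\label{serre}
\ch\Rpi\mathcal H+\ch(\Rpi\mathcal H^\vee)^\vee=(2-2g)\ch\mathcal H_p.
\end{equation}

\section{The variation of weights and the common residue}\label{walls}

Let $\lambda^0$ lie on exactly one wall $\lambda_{I'}=d'$, where $I'$ has $r'$ elements over each point. Let $I'',r'',d''$ be the complementary data. The restrictions of $\lambda^0$ to $I'$ and $I''$ are generic, since $\lambda^0$ is on no other wall. They define moduli spaces $\X',\X''$ with universal bundles $\V',\V''$, whose graded pieces we index by $I'$ and $I''$. The dimensions satisfy
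\begin{equation}\label{dims}
D-1=(D'-1)+(D''-1)+2gr'r''.
\end{equation}
Put $Z=\X'\times\X''$. Let $\X_\pm$ be the moduli spaces for weights $\lambda^\pm$ near $\lambda^0$ with $\pm(\lambda^\pm_{I'}-d')>0$.

Let $\Phi$ be either $c_D(W)$ or $v(W)$, with $W$ of rank $D-1$. It can be evaluated on any family of parabolic bundles of rank $r$ and degree $d$. Write $\Phi(t)\in H^\star(Z)[[t]]$ for its value on $\V'\oplus\V''$ after $\V'$ is twisted by a formal line bundle with first Chern class $t$. Set
$$\Delta(t)=\prod_{i,j}(t+x_i-x_j)^{2g}.$$
Throughout this section, such products run over $(p,i)\in I'$ and $(p,j)\in I''$. The $x_i$ are nilpotent, so $1/\Delta(t)$ is a Laurent polynomial in $t$.

\begin{lemma}\label{jump}
With a sign depending only on the wall,
$$\int_{\X_+}\Phi-\int_{\X_-}\Phi=\pm\Res_{t=0}\int_Z\frac{\Phi(t)}{\Delta(t)}\,dt.$$
\end{lemma}

\begin{proof}
The spaces $\X_\pm$ differ by a standard flip \cite{BH}, \cite[Section 7]{T}. We recall its construction in order to follow the universal bundle.

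Bundles $E'\in\X'$ and $E''\in\X''$ are non-isomorphic stable parabolic bundles of the same parabolic slope for $\lambda^0$. There are thus no nonzero parabolic maps between them, and
$$N_+=\mathsf R^1\pi_\star\PHom(\V'',\V'),\qquad N_-=\mathsf R^1\pi_\star\PHom(\V',\V'')$$
are vector bundles on $Z$. On $C$ the two $\PHom$ sheaves have parabolic degree zero, hence degree at most zero. So $\rk N_\pm\geq r'r''(g-1)>0$.

The bundles which are stable for $\lambda^+$ but not for $\lambda^-$ are the nonsplit extensions $0\to E'\to E\to E''\to0$, and the subbundle $E'$ is unique. They are parametrized by the bundle of lines $\mathbb P(N_+)$. Its tangent space at $E$ is $H^1$ of the kernel of the surjection $\PHom(E,E)\to\PHom(E',E'')$. The long exact sequence shows that $\mathbb P(N_+)$ embeds in $\X_+$ with normal bundle $N_-(-1)$.

Let $\widetilde\X$ be the blowup of $\X_+$ along this locus, with exceptional divisor
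$$\iota:Y=\mathbb P(N_+)\times_Z\mathbb P(N_-)\hookrightarrow\widetilde\X,\qquad \iota^\star[Y]=-\zeta_+-\zeta_-,$$
where $\zeta_\pm$ are the hyperplane classes. On $Y\times C$, the pullback $\V_+$ of the universal bundle is an extension of a bundle $\mathcal Q$ by a bundle $\mathcal S$. Up to a common twist, $\mathcal S=\V'(\zeta_+)$ and $\mathcal Q=\V''$. Put $\V_-=\ker(\V_+\to\iota_\star\mathcal Q)$, and modify the flags in the same way. On $Y\times C$ this is an extension of $\mathcal S$ by $\mathcal Q(-Y)$. Along an arc transverse to $Y$, with parameter $\varepsilon$, the transition matrices change by
$$\begin{pmatrix}A&B\\ \varepsilon\Gamma&A'\end{pmatrix}\longmapsto\begin{pmatrix}A&\varepsilon B\\ \Gamma&A'\end{pmatrix}.$$
The new extension class is thus the normal vector $[\Gamma]\neq0$ of the arc. So $\V_-$ is a family of $\lambda^-$-stable bundles, and it defines a birational morphism $\widetilde\X\to\X_-$. The difference we want is $\int_{\widetilde\X}\big(\Phi(\V_+)-\Phi(\V_-)\big)$.

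Let $P$ be any power series in the $\ch_k(W)$ and the $x_i$. Let $P_Y(\nu)$ be its value on $\mathcal S\oplus\mathcal Q$ after $\mathcal Q$ is twisted by a formal line bundle with first Chern class $-\nu$. Then
$$P(\V_+)-P(\V_-)=\iota_\star\left(\frac{P_Y(0)-P_Y(\nu)}{\nu}\bigg|_{\nu=-\zeta_+-\zeta_-}\right).$$
For $P=\ch W$ and $P=e^{x_i}$ this is Grothendieck-Riemann-Roch for $\iota$. The formula is linear in $P$, and it passes to products by the projection formula. Since $\Phi$ is invariant under a common twist, $\Phi_Y(\nu)=\Phi(\zeta_++\nu)$. Hence
$$\int_{\X_+}\Phi-\int_{\X_-}\Phi=-\int_Y\frac{\Phi(\zeta_+)-\Phi(-\zeta_-)}{\zeta_++\zeta_-}=\Res_{t=0}\int_Z\frac{\Phi(t)\,dt}{\mathsf e_t(N_+)\,\mathsf e_{-t}(N_-)},$$
where $\mathsf e_t(N)=\sum_k c_k(N)t^{\rk N-k}$. The second equality is checked on each power of $t$, using that $\sum_{k\geq 0}\zeta_\pm^k\,t^{-k-1}$ pushes forward to $1/\mathsf e_t(N_\pm)$.

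Finally, \eqref{parhom} and \eqref{serre} give $\ch(N_+\oplus N_-^\vee)=2g\,\ch\big(\V'_p\otimes(\V''_p)^\vee\big)$. The denominator is therefore $(-1)^{\rk N_-}\Delta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parabolic}]
We use induction on $r$. If $r=1$, then $\X$ is a Jacobian, and we may take $\V_p$ trivial. Then $c_1(\V)$ has no component in $H^2(\X)$, so Grothendieck-Riemann-Roch gives $\ch_k(W)=0$ for $k\geq2$. Thus $c(W)=e^{c_1(W)}=v(W)$.

Let $r\geq2$. Any two generic weights of the same degree are joined by a path crossing finitely many walls, one at a time. By Lemma \ref{symmetry}, it suffices to show that the residues of Lemma \ref{jump} agree for $c_D(W)$ and $v(W)$.

On $Z$ we have $W=W'+W''$, with summands of the form \eqref{W} on $\X'$ and $\X''$. Their ranks satisfy $w'+w''=D-1$. Introduce the rational function
$$K(u,z)=\frac{u^{w'-D'}}{\prod_{i,j}(uz_i-z_j)^{2g}},\qquad z=(z_1,\dots,z_r).$$

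On the Verlinde side put $u=e^t$. By \eqref{twist}, the twist multiplies $v(W')$ by $u^{w'-D'+1}$. The factors of $v(W)$ which mix $I'$ and $I''$ contribute $\Delta(t)/\prod_{i,j}(ue^{x_i}-e^{x_j})^{2g}$. As $dt=du/u$, the residue is
\begin{equation}\label{resV}
\Res_{u=1}\int_Z v(W')\,v(W'')\,K(u,e^{x})\,du.
\end{equation}

On the Segre side put $u=1+t$. By \eqref{dims}, the class $c_k(W)$ contributes a multiple of $t^{k-D-1}$ to the integral over $Z$. We may therefore replace $c_D(W)$ by $c(W)$ without changing the residue. The twist turns $c(W')$ into $u^{w'}\sum_k c_k(W')u^{-k}$, while
$$t+x_i-x_j=u\,(1+x_i/u)-(1+x_j).$$
In these expressions each class in $H^{2k}(\X')$ carries a factor $u^{-k}$. After integration over $\X'$, these factors amount to $u^{-D'}$. The residue is thus
\begin{equation}\label{resS}
\Res_{u=1}\int_Z c(W')\,c(W'')\,K(u,1+x)\,du.
\end{equation}

In both cases the $z_i-1$ are nilpotent, so $K\,du$ has poles only at $u=0,1,\infty$. Its residue at $1$ is therefore
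$$R(z)=-\Res_{u=0}K(u,z)\,du-\Res_{u=\infty}K(u,z)\,du.$$
Expanding $K$ in powers of $uz_i/z_j$ at $0$, and of $z_j/(uz_i)$ at $\infty$, shows that $R$ is a Laurent polynomial in $z$ with integer coefficients, the same in both cases. In these expansions $u$ and $z_i$ occur only through $uz_i$, apart from the factor $u^{w'-D'}$. Each monomial $z^k$ of $R$ consequently satisfies
$$\sum_{(p,i)\in I'}k_i=D'-1-w',\qquad \sum_{(p,j)\in I''}k_j=D''-1-w''.$$
The second equation follows from the first by \eqref{dims}, since $R$ is homogeneous of degree $-2gr'r''$. These equations say that
$$W'_k=W'+\sum_{(p,i)\in I'}k_iL_{p,i},\qquad W''_k=W''+\sum_{(p,j)\in I''}k_jL_{p,j}$$
have ranks $D'-1$ and $D''-1$. The monomial $z^k$ contributes
$$\int_{\X'}v(W'_k)\int_{\X''}v(W''_k)\quad\text{to \eqref{resV}},\qquad \int_{\X'}c(W'_k)\int_{\X''}c(W''_k)\quad\text{to \eqref{resS}}.$$
These are equal by induction.
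\end{proof}

\section{The descent to the moduli space of bundles}\label{descent}

We now prove Theorem 1$^*$. Choose a generic weight with all entries very close to $d/(2r)$. The bundle underlying a $\lambda$-stable parabolic bundle is then semistable, and a stable bundle is $\lambda$-stable for any choice of flags. Forgetting the flags gives a surjective morphism
$$\Psi:\X\to\M,$$
whose fiber over a stable bundle is a product of two flag varieties. On $\X$ take
$$W=G-\Rpi(\V\otimes\rho^\star\alpha),\qquad G=\bigoplus_{y,i}L_{y,i}^{\oplus(r-i)}.$$
With $n=(\ell+h)r_0$ we have $\alpha=n[\cO_C]+(\deg\alpha)[\cO_p]$, so $W$ has the form \eqref{W}. By Riemann-Roch, $\Rpi(\V\otimes\rho^\star\alpha)$ has rank $-r^2(g-1)$. Hence $W$ has rank $D-1$. We define
\begin{equation}\label{class}
s(\alpha_\M)=\Psi_\star\big(c_D(W)\cap[\X]\big)\in A_0(\M).
\end{equation}

\begin{proof}[Proof of {\rm (i)}]
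For a family $\V\to T\times C$ of stable bundles, $T\times_\M\X$ is the fiber product over $T$ of the flag bundles of $\V_p$ and $\V_q$. The universal bundle of $\X$ pulls back to $\V$ up to a twist, which does not affect $c_D(W)$. The class $c(G)=\prod_{y,i}(1+c_1(L_{y,i}))^{r-i}$ pushes forward to $[T]$: its top term is the class of a point on each fiber, and its other terms have degree below the fiber dimension. Flat base change and the projection formula in Chow groups now give (i).
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
We first note that
\begin{equation}\label{chi}
\chi(\M,\mathcal L_\ell)=\chi(\X,\Psi^\star\mathcal L_\ell).
\end{equation}
For $h=1$ this holds because $\Psi$ is a tower of flag bundles. In general, $\M$ is a good quotient of a smooth variety by a reductive group, so it has rational singularities \cite{Bo}. A surjection of projective varieties with rational singularities, whose general fiber is irreducible and rational, pushes the $K$-class of the structure sheaf to that of the structure sheaf. This is \cite[Theorem 3.1]{BM}, a consequence of \cite[Theorem 7.1]{K}, and it gives \eqref{chi}.

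By Theorem \ref{parabolic} and Hirzebruch-Riemann-Roch, it remains to check that
\begin{equation}\label{integrand}
v(W)=\ch(\Psi^\star\mathcal L_\ell)\;e^{c_1(\X)/2}\,\hat{\mathsf A}(\X).
\end{equation}
By \eqref{parhom},
$$T_\X=\cO-\Rpi(\V^\vee\otimes\V)+\sum_y\sum_{i<j}L_{y,i}\otimes L_{y,j}^{\vee}.$$
By \eqref{serre}, the Chern character of $T_\X\oplus T_\X^\vee$ agrees with $2g\,\ch(\V_p^\vee\otimes\V_p)$ in positive degrees. The class $\hat{\mathsf A}$ is multiplicative and invariant under duals, so
$$\hat{\mathsf A}(\X)=\prod_{i<j}\left(\frac{x_i-x_j}{2\sinh\frac{x_i-x_j}{2}}\right)^{2g}.$$
With $a=\sum x_i$, this gives $v(W)=e^{c_1(W)-(gr-1)a}\,\hat{\mathsf A}(\X)$.

Now put $\kappa=\pi_\star\ch_2(\V)$ and $\eta=\frac12\pi_\star\big(c_1(\V)^2\big)$. For $\beta\in K(C)$, Grothendieck-Riemann-Roch gives $c_1(\Rpi(\V\otimes\rho^\star\beta))=(\rk\beta)\,\kappa+\chi(\beta)\,a$. Applying it also to $\det\V$ and $\V^\vee\otimes\V$, we find
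\begin{align*}
c_1(\Psi^\star\mathcal L_\ell)&=\ell\,(d_0a-r_0\kappa)+da-\eta,\\
\tfrac12c_1(\X)&=\eta-r\kappa+c_1(G)-(r-1)a,\\
c_1(W)&=(\ell+h)(d_0a-r_0\kappa)+c_1(G)+r(g-1)a.
\end{align*}
The first two lines add up to $c_1(W)-(gr-1)a$. This proves \eqref{integrand}, and with it Theorems \ref{coprime} and 1$^*$.
\end{proof}

\section{Examples}

\subsection{Rank two}
For $r=2$, both $\X'$ and $\X''$ are Jacobians, and we may take $x_1=x_2=0$ on $Z$. The classes $c(W')$, $v(W')$, $c(W'')$, $v(W'')$ all integrate to $n^g$. The residues \eqref{resV} and \eqref{resS} are both
$$n^{2g}\Res_{u=1}\frac{u^{w'-g}\,du}{(u-1)^{2g}}=n^{2g}\binom{w'-g}{2g-1}.$$

When $g=2$ and $d$ is odd, Theorem \ref{coprime} can be checked independently. Lange and Newstead \cite[Theorems 3.1 and 4.1]{LN} evaluate the Segre number as $n^3(n^2+2)/48$, where $n=2(\ell+1)$. The Verlinde number is $(\ell+1)^2$ times the Hilbert polynomial of an intersection of two quadrics in $\mathbb P^5$. Both equal
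$$\tfrac13(\ell+1)^3\big(2(\ell+1)^2+1\big).$$

\subsection{Insertions in arbitrary rank}
Let $h=1$. Let $F(z_1,\dots,z_r)$ be the character of a representation of $PGL_r$, and let $\V_F\to\M$ be the bundle it associates to $\V_p$. Each monomial $z^k$ of $F$ has degree zero. So Theorem \ref{parabolic} applies to $W+\sum k_iL_{p,i}$, with $W$ as in Section \ref{descent}. Summing over the monomials and pushing forward to $\M$ gives
$$\chi(\M,\mathcal L_\ell\otimes\V_F)=\int_\M s(\alpha_\M)\,F(1+x_1,\dots,1+x_r).$$
Here $s(\alpha_\M)$ is the total Segre class, as in Theorem \ref{coprime}, which is the case $F=1$.

\section{The correspondence in context}

Segre and Verlinde numbers were first related by Johnson \cite{J}, conjecturally, for Hilbert schemes of points on surfaces. That correspondence was proved by G\"ottsche and Mellit \cite{GM}. The statement for bundles on a curve is due to Marian \cite{M2}. For coprime rank and degree, the Segre number had appeared in \cite{LN} as the number of maximal subbundles of a general bundle.

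The work closest to ours in method is \cite{ST}. There the parabolic Verlinde formula is proved by matching geometric wall-crossings with those of an iterated residue, and then applying an affine Weyl antisymmetry which also figures in \cite{TW}. Lemma \ref{symmetry} adapts this last step, and \cite{ST} already uses a second marked point in rank two. Moreira \cite{Mo} showed that the same structures determine all tautological integrals on parabolic moduli spaces. Residue formulas like Lemma \ref{jump} appear in both \cite{ST} and \cite{Mo}. We derived it by the blowup calculation familiar from Donaldson theory \cite{EG}.

What is added here is Theorem \ref{parabolic} and the matching of \eqref{resV} with \eqref{resS}, which lets the induction close with no explicit formula for either side. The substitution $1+x\leftrightarrow e^x$ was suggested by the Virasoro constraints of \cite{BLM}, read as infinitesimal changes of the coordinate $x$. A resemblance to those constraints was noticed in rank two in \cite{M2}.

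We end by comparing \eqref{class} with the class constructed in \cite{M2}, since for $h>1$ property (i) does not determine $s(\alpha_\M)$. The two classes have the same degree, as we now check without using \cite{M1}. Thus (ii) is recovered for the class of \cite{M2} as well.

As in \cite{M2}, take $d$ large, and put $n=\rk\alpha$ and $k=-\deg\alpha$. Let $\mathsf P$ be the smooth projective moduli space of pairs $\tau:\cO^n\to E$, with $E$ semistable and the image of $\tau$ in no proper subbundle of slope $d/r$. Let $\mathcal U$ be its universal bundle. The class of \cite{M2} is the push-forward to $\M$ of $c_r(\mathcal U_p)^k$. Consider the projective varieties
$$\operatorname{Fl}(\mathcal U_p)\times_{\mathsf P}\operatorname{Fl}(\mathcal U_q)\qquad\text{and}\qquad\mathbb P\big(\pi_\star\V^{\oplus n}\big)\to\X,$$
with $\mathcal U=\V(1)$ on the second. On each, form $G$ from the flags of $\mathcal U$. The integrals of $c_r(\mathcal U_p)^k\,c_{\mathrm{top}}(G)$ over these varieties are the two degrees in question. The varieties and their universal objects agree over the locus where $E$ is stable.

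Choose a general bundle $A$ of rank $n$ and degree $k$, and an inclusion of sheaves $\cO^n\subset A$. The obstruction to extending $\tau$ to $A$ is a section of the bundle with fibers $\operatorname{Ext}^1(A/\cO^n,E)$, whose top Chern class is $c_r(\mathcal U_p)^k$. By \cite[Lemma 3.3]{LN}, $H^1(B^\vee\otimes A/B)=0$ for all subbundles $B\subset A$. A quotient bundle of $A$ of rank $0<j<r$ therefore has slope at least
$$\frac kn+\Big(1-\frac jn\Big)(g-1)=\frac dr+\frac{(r-j)(g-1)}{n}>\frac dr.$$
So $A$ has no nonzero map to a stable bundle of slope $d/r$ and rank less than $r$, and hence none to a strictly semistable $E$. The section thus vanishes only where $E$ is stable. Its localized top Chern class is the same on both varieties, and the two integrals agree.

\end{document}
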